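\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ch}[1]{\underline{#1}}

\begin{document}

\title{Codes, Numerical Monoids and Commutation in Convolution Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We classify commutation with codes. For each code $X$ there is a numerical monoid $S$ such that the $Q$-weighted languages commuting with $X$ form the convolution algebra $Q^S$, where $Q$ is the boolean semiring or any other zerosumfree semiring. Our main result is that every numerical monoid arises in this way from a finite code over two letters. Ratoandromanana's conjecture of 1989, the analogue for codes of Bergman's centraliser theorem, amounts to the claim that $S$ is always $\N$. It is therefore false, as is the companion conjecture that every code has a unique primitive root. An explicit counterexample with $144$ words can be checked by hand. The constructions change the weight algebra: our codes are powers of integer-weighted languages whose negative weights cancel precisely at the exponents in $S$.

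  \vspace{\baselineskip}

  \textbf{Keywords:} codes, commutation of languages, centralisers, convolution algebras, numerical monoids, primitive roots.
\end{abstract}

\section{Introduction}\label{S:intro}

Commutation in free structures tends to have a simple cause. Two words over an alphabet $\Sigma$, for instance, commute only if they are powers of one word. One may ask the same of functions $f,g:\Sigma^\ast\to Q$ into a semiring $Q$, multiplied by the convolution
\begin{equation*}
  (fg)(w)=\sum_{w=yz}f(y)\cdot g(z).
\end{equation*}
If $Q$ is a field, the answer is similar. The polynomials that commute with a non-constant polynomial form a polynomial ring in one variable, by a theorem of Bergman~\cite{Ber69}, and Cohn has proved the corresponding fact for power series~\cite{Coh62}. If $Q=2$ is the boolean semiring, then $f$ and $g$ are languages and the picture changes. Conway asked whether the largest language commuting with a rational language, its \emph{centraliser}, is rational~\cite{Con71}. Kunc showed that it need not be recursively enumerable, even for a finite language~\cite{Kun07}.

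Codes lie between these two settings. They are languages, but their powers are unambiguous and can therefore be computed with integer weights. Ratoandromanana~\cite{Rat89} proved the following statements for prefix codes and conjectured them for all codes.
\begin{itemize}
\item[(R1)] Every code $X$ is a power of a language $Z$ such that each language commuting with $X$ is a union of powers of $Z$.
\item[(R2)] Every code has a unique \emph{primitive root}: it is a power of exactly one language that is not itself a proper power.
\end{itemize}
Statement (R1) is also known for codes with two or three words~\cite{CKO02,KP02}. A proof for all codes was announced in the conference paper~\cite{KLP03}. The subsequent journal article by Karhum\"aki, Latteux and Petre~\cite{KLP05} establishes less: centralisers of rational codes are rational, and those of finite codes are finitely generated. These are the strongest general results known to us. Do codes really behave like polynomials? And if they do not, which patterns of commutation can occur?

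We answer both questions, stating our classification in the language of the work of Fahrenberg, Johansen, Struth and Ziemia\'nski on convolution algebras~\cite{FJSZ21}. They treat the algebra $Q^C$ as depending on two parameters, a structure $C$ with a possibly partial composition and an algebra $Q$ of weights, and they transfer laws between $C$, $Q$ and $Q^C$. Among their structures, categories are singled out by \emph{locality}: elements compose exactly when target and source agree. They do not consider commutation with codes. We vary both parameters for this purpose.

As a first step, we lift commutation with a code $X$ from boolean to arbitrary weights, by an argument in the path category of a cycle. It follows that the minimal non-empty languages commuting with $X$ multiply like the elements of a \emph{numerical monoid} $S(X)$, that is, a submonoid of $(\N,+)$ with finite complement. The languages commuting with $X$ then form the convolution algebra $2^{S(X)}$, and (R1) holds for $X$ precisely if $S(X)=\N$.

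As a second step, we descend from integer to boolean weights. The polynomial
\begin{equation*}
  \rho=(1+a^4)(ab+ba^4+a^2ba^4+aba^8-aba^4)(1+a)
\end{equation*}
has negative coefficients, yet $\rho^2,\rho^3,\dots$ have only coefficients $0$ and $1$. Hence $\rho^2$ and $\rho^3$ are commuting finite codes without a common root, which refutes (R1) and (R2). Our main result, Theorem~\ref{T:realisation}, shows that the failure is as general as the first step allows: \emph{every} numerical monoid equals $S(X)$ for a finite binary code $X$. The proof arranges that negative weights survive only along composable sequences of arrows in a finite category, and only when their source lies in the prescribed monoid and their target does not.

Section~\ref{S:weighted} fixes notation for weighted languages. Sections~\ref{S:lifting} and~\ref{S:monoid} carry out the first step. Section~\ref{S:roots} introduces signed roots and verifies the example above, and Section~\ref{S:realisation} proves the main result. Section~\ref{S:consequences} draws consequences for roots and centralisers, and Section~\ref{S:conclusion} lists some remaining questions.

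\section{Weighted Languages}\label{S:weighted}

Alphabets are finite and semirings satisfy $0\neq 1$. For a monoid $C$ in which each element has finitely many factorisations into two factors, and a semiring $Q$, the \emph{convolution algebra} $Q^C$ is the semiring of functions $C\to Q$ under pointwise addition and convolution. We use it for $C=\Sigma^\ast$ and for numerical monoids $C$.

The \emph{support} of $f$ is $\supp f=\{w\mid f(w)\neq 0\}$. We write $\ch L$ for the characteristic function of a set $L$ and identify an element $w$ with $\ch{\{w\}}$. An integer-valued function is \emph{boolean} if its values lie in $\{0,1\}$. A product $KL$ of languages is \emph{unambiguous} if $\ch K\,\ch L=\ch{KL}$ holds in $\Z^{\Sigma^\ast}$.

A \emph{code} is a non-empty set $X\subseteq\Sigma^+$ such that each word has at most one factorisation into words of $X$; see~\cite{BPR10}. Equivalently, the powers $\ch X^n$ in $\Z^{\Sigma^\ast}$ are boolean and have pairwise disjoint supports. A non-empty word is \emph{primitive} if it is not a proper power of a word.

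We order $\Sigma^\ast$ first by length and then lexicographically. This is a well-order, and concatenation is strictly monotone in both arguments. For $0\neq f\in\Z^{\Sigma^\ast}$, the \emph{least word} $\mu(f)$ is the minimum of $\supp f$, and $f(\mu(f))$ is the \emph{leading coefficient}. Both are multiplicative. We write $\mu(L)$ for $\mu(\ch L)$.

\begin{lemma}\label{L:least}
  Let $f,g\in\Z^{\Sigma^\ast}$ be non-zero.
  \begin{enumerate}
  \item If $fg=gf$ and $\mu(g)=u^m$ with $u$ primitive and $m\ge 1$, then $\mu(f)\in u^\ast$.
  \item If $f$ and $g$ have leading coefficient $1$ and $f^n=g^n$ for some $n\ge 1$, then $f=g$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (1), the words $\mu(f)$ and $u^m$ commute, and are thus powers of the same primitive word~\cite[Section 1.3]{Lot83}. For (2), suppose $f\neq g$ and write
  \begin{equation*}
    f^n-g^n=\sum_{i=0}^{n-1}f^i(f-g)g^{n-1-i}.
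  \end{equation*}
  Every summand has the leading coefficient of $f-g$. The smallest of their least words therefore has a non-zero coefficient in the sum, a contradiction.
\end{proof}

\begin{example}[Cycle Categories]\label{E:cycle}
  Let $w$ be a word of length $n\ge 1$, written around a circle with positions $\Z/n\Z$. The category $C_w$ has these positions as objects and, for each $k\in\N$, one arrow $p\to p+k$ of \emph{length} $k$. Composition adds lengths. The \emph{label} of this arrow is the word of length $k$ read from position $p$. Labels multiply under composition, and every factorisation of a label comes from a factorisation of the arrow. In the terminology of~\cite{FJSZ21}, $C_w$ is a local partial $\ell r$-semigroup and labelling is a bounded multimagma morphism into $\Sigma^\ast$.\qed
\end{example}

\section{Lifting Commutation}\label{S:lifting}

In this section and the next, $X$ is a code and $M$ its centraliser, the union of all languages $L$ with $XL=LX$. Then $XM=MX$. As $\{\varepsilon\}$, $X$ and $MM$ commute with $X$, the set $M$ is a monoid that contains $X$.

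\begin{proposition}\label{P:unambiguous}
  The products $XM$ and $MX$ are unambiguous.
\end{proposition}
\begin{proof}
  By reversal of words, it suffices to consider $XM$. Let $w=xy=x'y'$ with $x,x'\in X$ and $y,y'\in M$. Let $K$ be the set of objects $p$ of $C_w$ that admit arrows $0\to p$ and $p\to 0$ with labels in $M$.

  A \emph{step} is an arrow between objects of $K$ with label in $X$. A \emph{walk} is a composable sequence of steps, and a \emph{cycle} is a non-empty closed walk. The length of a walk is that of its composite. Two walks with the same source and length have the same label. Since $X$ is a code, they are then equal as sequences.

  First, each $p\in K$ is the source of a step. Compose an $M$-labelled arrow $p\to 0$, the loop at $0$ labelled $w$, and an $M$-labelled arrow $0\to p$. This gives a loop at $p$ with label in $MXMM=XM$. It factors into an $X$-labelled arrow $p\to q$ and an $M$-labelled arrow $q\to p$, and so $q\in K$. Using $XM=MX$, we see in the same way that $p$ is the target of a step.

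  Second, each step $e$ lies on a cycle. Since $K$ is finite, we can extend $e$ in both directions until objects repeat. We obtain a walk $\gamma\pi\gamma'$ in which $\gamma$ and $\gamma'$ are cycles, of lengths $k$ and $k'$ say, and $\pi$ contains $e$. For each $j$, the walks $\gamma^{jk'}\pi$ and $\pi(\gamma')^{jk}$ have the same source and length, and are thus equal. For large $j$, this makes $\pi$ an initial segment of a power of $\gamma$. Hence $e$ occurs in $\gamma$.

  Finally, the arrows from $0$ with labels $x$ and $x'$ are steps, because $y$ and $y'$ lead back to $0$. They are therefore the first steps of cycles $\gamma$ and $\gamma'$ at $0$. The walks $\gamma\gamma'$ and $\gamma'\gamma$ have the same source and length, so $x=x'$ and $y=y'$.
\end{proof}

For $y,y'\in M$, we write $y\rightsquigarrow y'$ if $xy=y'x'$ for some $x,x'\in X$. The \emph{layers} of $X$ are the classes of the equivalence relation on $M$ generated by $\rightsquigarrow$. They describe commutation independently of the weights.

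\begin{lemma}\label{L:layers}
  Let $Q$ be a semiring and let $f\in Q^{\Sigma^\ast}$ have support in $M$. Then $\ch Xf=f\ch X$ if and only if $f$ is constant on each layer.
\end{lemma}
\begin{proof}
  Both products vanish outside $XM=MX$. By Proposition~\ref{P:unambiguous}, a word in this set has unique factorisations $xy=y'x'$ with $x,x'\in X$ and $y,y'\in M$. The two products take the values $f(y)$ and $f(y')$ at this word.
\end{proof}

For $Q=2$, this says that the languages commuting with $X$ are exactly the unions of layers. For $Q=\Z$, it says that their characteristic functions commute with $\ch X$.

\begin{lemma}\label{L:shift}
  The set $\{\varepsilon\}$ is a layer. If $L$ is a layer, then so is $XL$.
\end{lemma}
\begin{proof}
  Both $\{\varepsilon\}$ and $XL$ commute with $X$ and are thus unions of layers. It remains to show that $XL$ lies within one layer. If $xy=y'x'$ witnesses $y\rightsquigarrow y'$, then $z(xy)=(zy')x'$ shows that
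  \begin{equation*}
    xy\rightsquigarrow zy'\qquad\text{for all }z\in X.
  \end{equation*}
  Every $y'\in M$ occurs in such an equation, because $MX=XM$. Hence $Xy'$ lies within one layer for each $y'\in M$. The same display shows that $Xy$ and $Xy'$ lie in the same layer whenever $y\rightsquigarrow y'$.
\end{proof}

\section{The Numerical Monoid of a Code}\label{S:monoid}

Write $\mu(X)=u^m$ with $u$ primitive. By Lemmas~\ref{L:least}(1) and~\ref{L:layers}, the least word of each layer is a power $u^s$. We denote that layer by $X_s$ and the set of exponents that occur by $T$. Lemma~\ref{L:shift} gives
\begin{equation}\label{eq:shift}
  X_0=\{\varepsilon\},\qquad X_m=X,\qquad X^nX_s=X_sX^n=X_{nm+s}.
\end{equation}

\begin{lemma}\label{L:leading}
  Let $s_1,\dots,s_n\in T$ and $s=s_1+\dots+s_n$. Then $s\in T$, and each word of $X_s$ has exactly one factorisation $y_1\cdots y_n$ with $y_i\in X_{s_i}$.
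\end{lemma}
\begin{proof}
  The function $\ch{X_{s_1}}\cdots\ch{X_{s_n}}$ in $\Z^{\Sigma^\ast}$ counts these factorisations. It has support in $M$ and commutes with $\ch X$, so it is constant on layers. Its least word is $u^s$, with coefficient $1$. It therefore equals $1$ on the entire layer of $u^s$, and $u^s$ is the least word of that layer.
\end{proof}

Next we show that a product of layers contains nothing beyond this leading layer.

\begin{lemma}\label{L:product}
  For all $s,t\in T$,
  \begin{enumerate}
  \item the \emph{power law} $(X_s)^m=X^s$ holds,
  \item the \emph{addition law} $\ch{X_s}\,\ch{X_t}=\ch{X_{s+t}}$ holds in $\Z^{\Sigma^\ast}$.
  \end{enumerate}
\end{lemma}
\begin{proof}~
  \begin{enumerate}
  \item We have $X^s=X_{ms}\subseteq (X_s)^m$ by \eqref{eq:shift} and Lemma~\ref{L:leading}. Suppose that $y_1,\dots,y_m,y\in X_s$ and $y_1\cdots y_m\in X^s$. Then
    \begin{equation*}
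      y_1\cdots y_my\in X^sX_s=X_sX^s=X_{(m+1)s}.
    \end{equation*}
    So this word equals $y'z$ for some $y'\in X_s$ and $z\in X^s\subseteq (X_s)^m$. By Lemma~\ref{L:leading} it has only one factorisation into $m+1$ words of $X_s$. Thus $y'=y_1$ and $y_2\cdots y_my=z\in X^s$. Starting from $y_1=\dots=y_m=u^s$, we reach any $m$-tuple over $X_s$ by $m$ such shifts. Hence $(X_s)^m\subseteq X^s$.
  \item The language $X_sX_t$ is a union of layers. If $X_d$ is one of them, then
    \begin{equation*}
      X_{(m-1)s+d}\subseteq (X_s)^{m-1}X_d\subseteq (X_s)^mX_t=X^sX_t=X_{ms+t},
    \end{equation*}
    so that $d=s+t$. Thus $X_sX_t=X_{s+t}$, and the product is unambiguous by Lemma~\ref{L:leading}.\qedhere
  \end{enumerate}
\end{proof}

The set $T$ is a submonoid of $\N$ that contains $m\ge 1$. Dividing by its greatest common divisor yields a numerical monoid $S(X)$, which we call the \emph{commutation monoid} of $X$. From now on, layers are indexed by $S(X)$.

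A semiring is \emph{zerosumfree} if $\alpha+\beta=0$ implies $\alpha=\beta=0$. Examples are $2$, $\N$ and every non-trivial unital quantale. The \emph{commutant} of $X$ in $Q^{\Sigma^\ast}$ is the semiring of all $f$ with $\ch Xf=f\ch X$.

\begin{theorem}\label{T:structure}
  Let $X$ be a code with layers $(X_s)_{s\in S(X)}$.
  \begin{enumerate}
  \item Each $X_s$ with $s>0$ is a code, $X$ is one of them, and $X_sX_t=X_{s+t}$ unambiguously.
  \item A language commutes with $X$ if and only if it is a union of layers.
  \item For every zerosumfree semiring $Q$, the map $g\mapsto\sum_s g(s)\ch{X_s}$ is an isomorphism from $Q^{S(X)}$ onto the commutant of $X$ in $Q^{\Sigma^\ast}$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  The powers $\ch{X_s}^{\,n}=\ch{X_{ns}}$ are boolean and have disjoint supports if $s>0$. So (1) and (2) follow from Lemmas~\ref{L:product} and~\ref{L:layers}.

  For (3), let $f$ lie in the commutant. Zerosumfreeness gives $X(\supp f)=\supp(\ch Xf)=\supp(f\ch X)=(\supp f)X$, and hence $\supp f\subseteq M$. By Lemma~\ref{L:layers}, the map is thus a bijection onto the commutant. It clearly preserves sums and units. A word of $X_n$ has exactly one factorisation in $X_s\times X_t$ if $s+t=n$, and none otherwise. So the map preserves convolution.
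\end{proof}

\begin{remark}
  The methods of the last two sections are largely known. Periodic words are used in this way by Ratoandromanana~\cite{Rat89}, and least words by Bergman~\cite{Ber69}. For the passage to commuting power series, and for common powers of commuting codes, see~\cite{Rat89,HP01,KLP05}. Theorem~\ref{T:structure} is best seen as a self-contained consolidation of that work. Our contribution lies in determining which monoids $S(X)$ occur.
\end{remark}

\section{Signed Roots}\label{S:roots}

Theorem~\ref{T:structure}(3) excludes the weight algebra $\Z$, where the commutant may contain functions supported outside $M$. We use such functions to build codes.

A \emph{signed root} for a numerical monoid $S$ is a non-zero $\rho\in\Z^{\Sigma^\ast}$ of finite support such that
\begin{itemize}
\item $\rho^n$ is boolean if and only if $n\in S$,
\item the powers of $\rho$ have pairwise disjoint supports,
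\item the word $\mu(\rho)$ is primitive.
\end{itemize}

\begin{proposition}\label{P:signed}
  Let $\rho$ be a signed root for $S$ and $0<m\in S$. Then $X=\supp\rho^m$ is a finite code with $S(X)=S$, and $\ch{X_s}=\rho^s$ for all $s\in S$.
\end{proposition}
\begin{proof}
  The first two conditions make $X$ a code. The leading coefficient $c$ of $\rho$ satisfies $c^n=1$ for all large $n$, so $c=1$. With $u=\mu(\rho)$ we have $\mu(X)=u^m$, as in Section~\ref{S:monoid}.

  If a layer $L$ has least word $u^s$, then $\ch L^m=\ch X^s=(\rho^s)^m$ by Lemma~\ref{L:product}. Thus $\ch L=\rho^s$ by Lemma~\ref{L:least}(2), and $s\in S$. Conversely, if $s\in S$, then $\supp\rho^s$ commutes with $X$. It is a union of layers, one of which has least word $u^s$. Hence $T=S$, and this set has greatest common divisor $1$.
\end{proof}

\begin{example}[A Code with $144$ Words]\label{E:small}
  Let $\rho=(1+a^4)g(1+a)$ be the polynomial from the introduction, where
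  \begin{equation*}
    g=ab+ba^4+a^2ba^4+aba^8-aba^4.
  \end{equation*}
  The negative term of $g$ can be cancelled from either side:
  \begin{align*}
    U&=g(1+a^4)=(1+a^2)b(a^4+a^8)+ab(1+a^{12}),\\
    W&=(1+a)g=(1+a^3)ba^4+(a+a^2)b(1+a^8),\\
    V&=(1+a)g(1+a^4)=(1+a+a^2+a^3)b(a^4+a^8)+(a+a^2)b(1+a^{12}).
  \end{align*}
  These are sums of $6$, $6$ and $12$ distinct words of the form $a^iba^{4j}$ with $0\le i\le 3$. Between two consecutive copies of $g$ in $\rho^n$ stand the commuting factors $1+a$ and $1+a^4$. Swapping them yields
  \begin{equation*}
    \rho^n=(1+a^4)\,U\,V^{n-2}\,W\,(1+a)\qquad\text{for }n\ge 2.
  \end{equation*}
  In the expansion of this product, each block of $a$'s before, between or after the $b$'s arises as $a^{4j}\cdot a^i$ with $i\le 3$. Division by $4$ recovers $i$ and $j$, so $\rho^n$ is boolean. By contrast, $\rho(aba^4)=-1$.

  All words in $\supp\rho^n$ contain exactly $n$ letters $b$, and $\mu(\rho)=ab$. So $\rho$ is a signed root for $\{0,2,3,4,\dots\}$. The codes $X=\supp\rho^2$ and $Y=\supp\rho^3$ have $144$ and $1728$ words, and they satisfy
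  \begin{equation*}
    XY=YX\qquad\text{and}\qquad X^3=Y^2.\tag*{\qed}
  \end{equation*}
\end{example}

\begin{remark}
  That this example refutes (R1) can be seen without Sections~\ref{S:lifting} and~\ref{S:monoid}. Suppose that $X=Z^k$ and that $Y$ is a union of powers of $Z$. Each word of $Z$ then has $2/k$ letters $b$. The words of $Y$ have three, so $k=2$.

  The product $ZZ$ is unambiguous: if $z_1z_2=z_3z_4$, then $(z_1z_1)(z_2z_1)=(z_1z_3)(z_4z_1)$, and $z_1=z_3$ because $X$ is a code. Hence $\ch Z^2=\rho^2$. Lemma~\ref{L:least}(2) gives $\ch Z=\rho$, which is impossible.
\end{remark}

\begin{remark}
  Subsets of $a^\ast ba^\ast$ and factorisations of polynomials in $a$ are a classical source of examples in the theory of codes~\cite{BPR10}. Example~\ref{E:small} belongs to that tradition. Its code is neither prefix nor suffix, in agreement with Ratoandromanana's theorem.
\end{remark}

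\section{Realising Numerical Monoids}\label{S:realisation}

In Example~\ref{E:small}, any neighbour of a copy of $\rho$ cancels its negative term. Other numerical monoids require negative terms that survive in longer products. Fix a numerical monoid $S\neq\N$ and let $N$ be the largest element of $\N\setminus S$. We use letters
\begin{equation*}
  a,\qquad q_0,\dots,q_N,\qquad b_1,\dots,b_N,
\end{equation*}
and regard $b_{j+1}$ as the arrow $j\to j+1$ in the category $0\to 1\to\dots\to N$. Each arrow contributes a term that needs a cancelling factor at its source or at its target. Adjacent arrows that do not compose use different factors. Composable ones compete for a single factor, and this passes a deficit along.

It is convenient to calculate in the integral group ring of the free group on these letters, and to remove inverses at the end. Let $G$ be the subgroup generated by $a$ and the $q_i$. Elements of $\Z[G]$ are compared pointwise. For $0\le i\le N$ put
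\begin{equation*}
  e_i=a^{4^i},\qquad h_i=1+e_i,\qquad \varphi_i=e_i^{-1}-1+e_i,\qquad\text{so that}\qquad h_i\varphi_i=e_i^{-1}+e_i^2.
\end{equation*}
With indices ranging over $\{0,\dots,N\}$, put
\begin{equation*}
  B=\prod_{i\in S}h_i,\qquad A=\prod_{i\notin S}h_i,\qquad H=BA,\qquad H_i=H/h_i.
\end{equation*}
Division here just omits a factor from the product. Finally, define
\begin{alignat*}{3}
  B_i&=B+q_i(B/h_i),&\qquad A_i&=A+A\varphi_i+Aq_iH_i&\qquad&\text{if }i\in S,\\
  B_i&=B+\varphi_iB+H_iq_iB,&\qquad A_i&=A+(A/h_i)q_i&\qquad&\text{if }i\notin S.
\end{alignat*}
The two lines are dual: one arises from the other by reversing products and exchanging the roles of $A$ and $B$.

A \emph{box} is a product $g_0\cdots g_N$ in which each $g_i$ is the sum of a subset of $\{e_i^{-1},1,e_i,e_i^2\}$. An integer has at most one expansion in base $4$ with digits $-1,0,1,2$, so boxes are boolean. A product $U_0q_{i_1}U_1\cdots q_{i_k}U_k$ with boxes $U_0,\dots,U_k$ is therefore boolean as well. Such products have disjoint supports if their sequences $(q_{i_1},\dots,q_{i_k})$ differ.

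\begin{lemma}\label{L:junction}
  For all $0\le i,j\le N$,
  \begin{enumerate}
  \item $A$, $B$, $A_j$ and $B_i$ are boolean;
  \item $B\le B_i$ if and only if $i\in S$, and $A\le A_j$ if and only if $j\notin S$;
  \item $B_iA_j$ is boolean, $BA\le B_iA\le B_iA_j$ and $BA\le BA_j\le B_iA_j$;
  \item $(B_i-B)(A_j-A)\ge 0$ if and only if $i\neq j$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Let $i\in S$. Then $A$ does not contain the factor $h_i$, so $A+A\varphi_i=A(e_i^{-1}+e_i)$ is a box. It has value $0$ at the identity of $G$, where $A$ has value $1$. Hence $A_i$ is boolean and $A\not\le A_i$. Clearly $B_i$ is boolean and $B\le B_i$. The case $i\notin S$ is dual. This proves (1) and (2). For (3) and (4) we distinguish two cases.

  Suppose $i\neq j$. Expand each of the four products
  \begin{equation*}
    (B_i-B)A,\qquad B(A_j-A),\qquad (B_i-B)(A_j-A),\qquad B_iA_j
  \end{equation*}
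  by splitting both factors into a part without and a part with a letter $q$. Each expansion has at most one term for each of the sequences $()$, $(q_i)$, $(q_j)$ and $(q_i,q_j)$. In such a term, the polynomial in $a$ where the two factors meet arises from $H$ by replacing $h_i$ with one of
  \begin{equation*}
    h_i,\qquad 1,\qquad h_i\varphi_i=e_i^{-1}+e_i^2,\qquad h_i(1+\varphi_i)=e_i^{-1}+1+e_i+e_i^2,
  \end{equation*}
  and likewise for $h_j$. It is a box because $i\neq j$. The other polynomials in $a$ that occur are $1$, $H_i$ and $H_j$. So all four products are boolean. The inequalities in (3) follow because each of the four differences is a sum of some of the first three products.

  Suppose $i=j$. By duality we may assume $i\in S$. Writing $e=e_i$ and $q=q_i$, we compute
  \begin{align*}
    BA&=H=(1+e)H_i,\\
    B_iA&=H+qH_i,\\
    BA_i&=(e^{-1}+1+e+e^2)H_i+HqH_i,\\
    B_iA_i&=(e^{-1}+1+e+e^2)H_i+HqH_i+q(e^{-1}+e)H_i+qH_iqH_i.
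  \end{align*}
  The boxes $H_i$ and $(e^{-1}+e)H_i$ have disjoint supports, so $B_iA_i$ is boolean. The inequalities follow from $qH_i\le HqH_i$. Finally,
  \begin{equation*}
    (B_i-B)(A_i-A)=qH_i\varphi_i+qH_iqH_i
  \end{equation*}
  has value $-1$ at $q$.
\end{proof}

We now sum over the generating arrows and define
\begin{equation*}
  \rho_0=\sum_{j=0}^{N-1}\bigl(A_j\,b_{j+1}\,B+A\,b_{j+1}\,(B_{j+1}-B)\bigr).
\end{equation*}

\begin{proposition}\label{P:powers}
  The power $\rho_0^n$ is boolean if and only if $n\in S$.
\end{proposition}
\begin{proof}
  The case $n=0$ is trivial. Every element of $\supp\rho_0^n$ has a unique form $pw$, where $w\in G$ and
  \begin{equation*}
    p=w_0b_{i_1}w_1b_{i_2}\cdots w_{n-1}b_{i_n}\qquad\text{with }w_0,\dots,w_{n-1}\in G.
  \end{equation*}
  For each $p$ of this form, define its \emph{state} $\sigma_p\in\Z[G]$ by $\sigma_p(w)=\rho_0^n(pw)$. The empty $p$ has state $1$. The definition of $\rho_0$ gives, for $w\in G$,
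  \begin{equation}\label{eq:state}
    \sigma_{pwb_{j+1}}=(\sigma_pA_j)(w)\cdot B+(\sigma_pA)(w)\cdot(B_{j+1}-B).
  \end{equation}
  If $\sigma_pA_j$ and $\sigma_pA$ are boolean, the new state is one of $0$, $B$, $B_{j+1}$ and $B_{j+1}-B$. The last of these, which we call a \emph{deficit}, occurs for some $w$ if and only if $\sigma_pA\not\le\sigma_pA_j$. Lemma~\ref{L:junction} covers all possibilities for $\sigma_p$.
  \begin{itemize}
  \item If $\sigma_p=1$, both products are boolean by (1). By (2), a deficit can arise if and only if $j\in S$.
  \item If $\sigma_p$ is $0$, $B$ or $B_i$, both products are boolean and no deficit arises, by (3).
  \item If $\sigma_p=B_i-B$, both products are boolean by (3). By (4), a deficit can arise if and only if $i=j$.
  \end{itemize}
  By induction, every state with $n\ge 1$ is one of $0$, $B$, $B_{i_n}$ and $B_{i_n}-B$. Moreover, the deficit occurs for some choice of $w_0,\dots,w_{n-1}$ if and only if
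  \begin{equation}\label{eq:path}
    (i_1,\dots,i_n)=(j+1,\dots,j+n)\quad\text{for some }j\in S.
  \end{equation}
  In other words, the arrows must compose, with source in $S$.

  The states $0$, $B$ and $B_i$ are boolean, and $B_i-B$ is boolean if and only if $i\in S$, by (1) and (2). If $n\in S$, then $j+n\in S$ in \eqref{eq:path}. So all states are boolean, and so is $\rho_0^n$. If $n\notin S$, then $n\le N$ and we can take $j=0$ in \eqref{eq:path}. The resulting state $B_n-B$ has a negative coefficient.
\end{proof}

\begin{theorem}\label{T:realisation}
  Every numerical monoid $S$ has a signed root over a two-letter alphabet. In particular, there is a finite binary code $X$ with $S(X)=S$.
\end{theorem}
\begin{proof}
  For $S=\N$, a single letter is a signed root. Otherwise we start from $\rho_0$. Its only inverses are the factors $e_i^{-1}$, and each belongs to a block of $a$'s adjacent to a letter $b_k$. Apply the automorphism of the free group that maps each $b_k$ to $a^{4^N}b_ka^{4^N}$ and fixes the other letters. The image $\rho_1$ of $\rho_0$ is supported on words without inverses, and Proposition~\ref{P:powers} holds for $\rho_1$ as well.

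  Next, list the letters as $x_1,\dots,x_t$ and encode them over $\{c,d\}$. Send $x_k$ to $c^kdd$ if it is one of $b_1,\dots,b_N$, and to $c^kd$ otherwise. The images form a prefix code, so the induced morphism is injective. The image $\rho$ of $\rho_1$ thus has $\rho^n$ boolean precisely for $n\in S$. It is non-zero because $1\notin S$.

  Each word in $\supp\rho^n$ has exactly $n$ occurrences of $dd$, so these supports are pairwise disjoint. A word in $\supp\rho$ starts with $c$ and has one occurrence of $dd$. In a power $z^k$ that starts with $c$, the number of these occurrences is a multiple of $k$. Hence $\mu(\rho)$ is primitive and $\rho$ is a signed root for $S$. Proposition~\ref{P:signed} supplies the code.
\end{proof}

\section{Roots and Centralisers}\label{S:consequences}

Theorems~\ref{T:structure} and~\ref{T:realisation} reduce questions about commutation with codes to questions about numerical monoids. We record three instances.

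\begin{corollary}
  For every zerosumfree semiring $Q$, the commutants of codes are, up to isomorphism, exactly the convolution algebras $Q^S$ of numerical monoids $S$. All of them occur for finite binary codes.
\end{corollary}
\begin{proof}
  Combine Theorem~\ref{T:structure}(3) with Theorem~\ref{T:realisation}.
\end{proof}

\begin{lemma}\label{L:roots}
  Let $X=X_m$ be a code with layers $(X_s)_{s\in S(X)}$, and let $k\ge 1$. A language $Z$ satisfies $Z^k=X$ if and only if $Z=X_s$ for some $s\in S(X)$ with $ks=m$.
\end{lemma}
\begin{proof}
  If $Z^k=X$, then $Z$ commutes with $X$ and is a non-empty union of layers. Each layer $X_s\subseteq Z$ satisfies $X_{ks}\subseteq X_m$, so $ks=m$. The converse is Theorem~\ref{T:structure}(1).
\end{proof}

\begin{corollary}
  For a code $X$, the following are equivalent.
  \begin{enumerate}
  \item $X$ has the property in (R1).
  \item The centraliser of $X$ is a free monoid.
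  \item $S(X)=\N$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  If $S(X)=\N$, then $X_s=(X_1)^s$ for the code $X_1$, which gives (1) and (2). If (1) holds, then $Z$ is a layer $X_s$ by Lemma~\ref{L:roots}, and all layers are its powers. So $S(X)=s\N$, which forces $s=1$.

  If $S(X)\neq\N$, it has two distinct minimal generators $s$ and $t$. No word of $X_s\cup X_t$ is a product of two non-empty words of the centraliser. A word in $X_sX_t=X_tX_s$ therefore has two factorisations into irreducible elements, and (2) fails.
\end{proof}

\begin{corollary}
  For every $k\ge 2$, some finite binary code has exactly $k$ primitive roots. In particular, (R2) is false.
\end{corollary}
\begin{proof}
  Let $S$ be generated by $k$ distinct primes and let $m$ be their product. Take a binary signed root $\rho$ for $S$ and put $X=\supp\rho^m$. By Proposition~\ref{P:signed} and Lemma~\ref{L:roots}, the roots of $X$ are the layers $X_s$ for the divisors $s>1$ of $m$. A root of a root of $X$ is again a root of $X$. So $X_s$ is primitive if and only if $s$ is prime.
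\end{proof}

\section{Conclusion}\label{S:conclusion}

We have shown that commutation with a code is governed by a numerical monoid, and that finite binary codes realise all numerical monoids. This refutes both of Ratoandromanana's conjectures and replaces them with a classification. The missing roots in our examples exist in the convolution algebra over $\Z$, but their negative weights keep them from being languages.

Two questions remain. First, the codes built from our signed roots for $S\neq\N$ contain no power of one of their letters and are not maximal. We do not know which numerical monoids arise from finite maximal codes. Second, (R1) holds for codes with at most three words and fails for one with $144$. We have not tried to determine the size of a smallest counterexample.

\end{document}
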